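\documentclass[12pt]{article}

\usepackage{amstext}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\vol{\operatorname{vol}}
\def\rank{\operatorname{rank}}

\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}

\title{The box condition for composition operators on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}

We characterize, in every dimension, the bounded and the compact composition operators on the Hardy spaces $H^p(\DD^n)$ whose symbols are rational or holomorphic near the closed polydisc: it is enough to test on single Carleson boxes. For rational symbols of a given degree the test reduces to finitely many polynomial inequalities on the coefficients, and these can be found by an algorithm. Analyticity cannot be replaced by smoothness. We construct a $\mathcal C^\infty$ symbol on $\DD^7$ that satisfies the box condition, even uniformly over weighted Bergman spaces, and induces an unbounded operator on $H^2$. This disproves the criterion on which earlier Hardy space results were based. We also show that the criterion is valid for $\mathcal C^1$ symbols when $n\leq 3$.

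\section{Introduction and statement of the result}

A holomorphic map $\phi:\DD^n\to\DD^n$, which we call a symbol, gives rise to the composition operator $C_\phi f=f\circ\phi$. When $n=1$, Littlewood's subordination principle makes $C_\phi$ bounded on all Hardy and Bergman spaces. When $n\geq2$ this fails even for linear maps, and one would like to know which regular symbols give bounded operators.

Let $\sigma$ be the normalized Haar measure on a torus of any dimension. For $0<p<\infty$ the Hardy space $H^p(\DD^n)$ is defined by
$$\|f\|_p^p=\sup_{r<1}\int_{\TT^n}|f(r\zeta)|^p\,d\sigma(\zeta)<\infty.$$
For $\beta>-1$ let $V_\beta$ be the probability measure on $\DD^n$ with density proportional to $\prod_j(1-|z_j|^2)^\beta$, and put $A^2_\beta(\DD^n)=\mathcal O(\DD^n)\cap L^2(V_\beta)$. We use closed Carleson boxes
$$S(\eta,\delta)=\{w\in\overline\DD^n:\ |w_j-\eta_j|\leq\delta_j,\ j=1,\ldots,n\},\qquad \eta\in\TT^n,\ \delta\in(0,2]^n,$$
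and for a measure $\mu$ on $\overline\DD^n$ we put
$$[\mu]=\sup_{\eta,\delta}\frac{\mu(S(\eta,\delta))}{\delta_1\cdots\delta_n}.$$
Let $\phi^*$ be the radial boundary function of $\phi$, let $\mu_\phi$ be the image of $\sigma$ under $\phi^*$, and write $[\phi]=[\mu_\phi]$. We say that $\phi$ satisfies the \emph{box condition} if $[\phi]<\infty$.

For smooth self-maps of the ball the boundedness problem was solved by Wogen \cite{Wog}. On the polydisc, after a first study in \cite{KSZ}, Bayart \cite{Bay} gave an algorithm for affine symbols. Kosi\'nski \cite{Kos} proved a rank-sufficiency theorem and settled the cases of $H^2(\DD^2)$ and $A^2_0(\DD^3)$ in terms of first derivatives. Bayart \cite{Bay2} then treated $H^2(\DD^3)$, where second derivatives are needed. Bayart and Dorval \cite{BD} obtained a local volume criterion for operators between weighted spaces in any dimension, but it leaves out the case of $H^2$ into itself. They also showed that no fixed number of derivatives decides the problem for all the spaces $A^2_\beta(\DD^3)$. Compactness is studied in \cite{Dor}, and rational inner symbols on Bergman spaces in \cite{Bes}.

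The Hardy space is harder than the Bergman spaces for the following reason. The operator $C_\phi$ is bounded on $A^2_\beta(\DD^n)$ if and only if
\begin{equation}\label{eq:box}
V_\beta(\phi^{-1}(S(\eta,\delta)))\leq C_\beta V_\beta(S(\eta,\delta))\quad\text{for all $\eta$ and $\delta$}
\end{equation}
(see \cite{Jaf,KSZ}). By contrast, Carleson \cite{Car} found a measure $\nu$ on $\DD^2$ with $[\nu]<\infty$ such that $H^2(\DD^2)$ does not embed in $L^2(\nu)$. Chang's embedding theorem \cite{Cha} asks for a test over all open subsets of the torus. The Hardy space results quoted above avoid this difficulty by means of \cite[Proposition 9.3]{Bay}, used in the following form (see \cite{Kos} and \cite[Lemma 3.1]{Bay2}): if \eqref{eq:box} holds with a constant independent of $\beta\in(-1,0]$, then $C_\phi$ is bounded on $H^2(\DD^n)$. We shall see that this implication is false in general.

\bigskip

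Call a symbol \emph{tame} if $\phi^*$ agrees almost everywhere with a globally subanalytic map on $\TT^n$. Symbols holomorphic in a neighbourhood of $\overline\DD^n$ are tame. So are all rational symbols, including those with singularities on the boundary. Our main results solve the boundedness problem for this class in all dimensions:
\begin{itemize}
\item a tame symbol induces a bounded operator on $H^p(\DD^n)$ if and only if it satisfies the box condition, and a compact one if and only if it satisfies its vanishing form (Theorem~\ref{thm:main});
\item for rational symbols of bounded degree, boundedness on $H^2(\DD^n)$, or on $A^2_\beta(\DD^n)$ with $\beta$ rational, is expressed by finitely many polynomial inequalities on the coefficients, which an algorithm can find (Theorem~\ref{thm:alg}).
\end{itemize}
The second statement extends to all degrees the existence of an algorithm, which \cite{Bay} addressed in the affine case. For symbols that are only smooth we prove the following:
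\begin{itemize}
\item for $n\geq7$ there is a symbol in $\mathcal C^\infty(\overline\DD^n)$ that satisfies the box condition, and \eqref{eq:box} uniformly in $\beta\in(-1,0]$, while $C_\phi$ is unbounded on $H^2(\DD^n)$ (Theorem~\ref{thm:counter});
\item for $n\leq3$ the box condition is sufficient for all $\mathcal C^1$ symbols (Theorem~\ref{thm:C1});
\item the Taylor series of a $\mathcal C^\infty$ symbol at its contact points determine boundedness on $H^2(\DD^n)$ if and only if $n\leq3$ (Corollary~\ref{cor:jets}).
\end{itemize}
Theorems~\ref{thm:main} and~\ref{thm:C1} replace the faulty criterion in the boundedness theorems of \cite{Bay,Kos,Bay2}, so these theorems remain true. We do not know whether the box condition is sufficient for $\mathcal C^\infty$ symbols when $4\leq n\leq6$, and we make no claim about the efficiency of the algorithm.

\bigskip

Our main tool is the preparation theorem for subanalytic functions. It allows us to choose a large part of each rectangle attached to $\mu_\phi$ so that these parts have bounded overlap. Choosing such parts is a familiar way of proving Carleson estimates, see \cite{Han}.

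We write $f\preceq g$ if $f\leq Cg$, and $f\simeq g$ if $f\preceq g\preceq f$. For nonnegative numbers, $x\sim_Ly$ means $L^{-1}x\leq y\leq Lx$. Inequalities between vectors are understood coordinatewise. Let
$$K_w(z)=\prod_j\frac{(1-|w_j|^2)^{1/2}}{1-\bar w_jz_j},\qquad B(\mu)=\sup_{w\in\DD^n}\int|K_w|^2\,d\mu.$$
If $w_j=(1-\delta_j/2)\eta_j$, then
\begin{equation}\label{eq:ker}
|K_w|^2\succeq(\delta_1\cdots\delta_n)^{-1}\quad\text{on }S(\eta,\delta).
\end{equation}
Together with a dyadic decomposition this gives the well known relation $B(\mu)\simeq[\mu]$. We shall also use the nontangential maximal theorem in the polydisc: the function
$$f^\#(t)=\sup\big\{\big|f\big((1-v_1)e^{iu_1},\ldots,(1-v_n)e^{iu_n}\big)\big|:\ 0<v_j\leq1,\ |u_j-t_j|\leq v_j\big\}$$
satisfies $\int_{[0,2\pi]^n}(f^\#)^p\,dt\preceq\|f\|_p^p$ for $0<p<\infty$.

\section{Preliminary and main results}

\subsection{Fibres and volumes in definable families}

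In this subsection \emph{definable} means either semialgebraic throughout or globally subanalytic throughout. We refer to \cite{DM} for these two classes. Both are closed under first order definitions and admit cell decompositions. In both, a function of one variable that tends to $0$ at infinity is $O(T^{-\kappa})$ for some $\kappa>0$.

The next statement is the preparation theorem of Parusi\'nski \cite{Par} and Lion and Rolin \cite{LR}, in the version of van den Dries and Speissegger \cite{DS} which covers both classes, combined with a cell decomposition.

\begin{lemma}[Preparation]\label{lem:prep}
Let $\mathcal F$ be a finite family of nonnegative definable functions on $\RR^k\times\RR$. There is a finite partition of $\RR^k$ into definable sets $P$, and on each $P$ there are definable functions $\xi_1<\ldots<\xi_l$, including the constants $0$ and $1$, with the following property. Put $\xi_0=-\infty$ and $\xi_{l+1}=\infty$. For each band $\{(t,y):\ t\in P,\ \xi_i(t)<y<\xi_{i+1}(t)\}$ there is a definable $\theta:P\to\RR$, with either $\theta\leq\xi_i$ on $P$ or $\theta\geq\xi_{i+1}$ on $P$, such that every $f\in\mathcal F$ satisfies
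$$f(t,y)\sim_2a_f(t)\,|y-\theta(t)|^{r_f}$$
on the band, where $a_f\geq0$ is definable and $r_f\in\QQ$.
\end{lemma}

We call $\xi_1,\ldots,\xi_l$ the walls. The first consequence is that finitely many functions of the parameter determine a fibre up to bounded distortion.

\begin{lemma}[Comparison of fibres]\label{lem:fib}
Let $\mathcal F$ be a finite family of nonnegative definable functions on $\RR^k\times(0,1)^m$. There are a finite family $\mathcal A$ of nonnegative definable functions on $\RR^k$ and, for every $L\geq1$, a constant $C$ with the following property. If $a(t)\sim_La(t')$ for all $a\in\mathcal A$, then there is a Borel map $T$ of $(0,1)^m$ into itself such that
$$f(t',Ty)\sim_Cf(t,y)\quad\text{for all $f\in\mathcal F$ and almost all $y$,}$$
and $\int g\circ T\,dy\leq C\int g\,dy$ for every Borel function $g\geq0$.
\end{lemma}

\begin{proof}
Let $m=1$. Extend the functions by zero and apply Lemma~\ref{lem:prep}. For a band contained in $P\times(0,1)$ put $\ell=\xi_{i+1}-\xi_i$, and let $A$ be the distance from $\theta$ to $[\xi_i,\xi_{i+1}]$. Let $\mathcal A$ consist of the characteristic functions of the sets $P$ and of all the functions $\ell$, $A$, $a_f$, extended by zero.

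Points $t,t'$ as in the statement lie in the same $P$. Let $T$ be the increasing piecewise affine map that sends each wall over $t$ to the corresponding wall over $t'$. Its slopes lie between $L^{-1}$ and $L$. On each band
$$|y-\theta(t)|=A(t)+\tau\ell(t),\qquad|Ty-\theta(t')|=A(t')+\tau\ell(t')$$
with the same $\tau\in(0,1)$. Hence these two distances are comparable, and so are $f(t,y)$ and $f(t',Ty)$.

For $m>1$ write $y=(y',y_m)$. The case just proved, with parameter $(t,y')$, gives a family $\mathcal A'$ on $\RR^k\times(0,1)^{m-1}$. Applying the inductive hypothesis to $\mathcal A'$ we obtain $\mathcal A$ and a map $T'$ of $(0,1)^{m-1}$. For almost all $y'$, each function in $\mathcal A'$ has comparable values at $(t,y')$ and $(t',T'y')$. Let $T_{y'}$ be the piecewise affine map associated with this pair of points. By the Fubini theorem $Ty=(T'y',T_{y'}y_m)$ has the required properties.
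\end{proof}

The second consequence provides, around each point, one rectangle on which given functions are essentially constant. What matters is that each side of this rectangle is rarely short.

\begin{lemma}[Stable rectangles]\label{lem:rect}
Let $\mathcal A$ be a finite family of nonnegative definable functions of $(\lambda,t)\in\RR^k\times\RR^n$. There are definable functions $\rho_1,\ldots,\rho_n\geq0$ and constants $L,N$ such that:

a) if $|t'_j-t_j|\leq\rho_j(\lambda,t)$ for all $j$, then $a(\lambda,t')\sim_La(\lambda,t)$ for all $a\in\mathcal A$;

b) on every line parallel to the $t_j$-axis the set $\{\rho_j<\epsilon\}$ has length at most $N\epsilon$, for every $\epsilon>0$.
\end{lemma}

\begin{proof}
We define functions $d_n,d_{n-1},\ldots,d_1$ in this order. Apply Lemma~\ref{lem:prep} to $\mathcal A_j=\mathcal A\cup\{d_{j+1},\ldots,d_n\}$, with $t_j$ as the distinguished variable, and let $d_j$ be the distance from $t_j$ to the set of walls. If $d_j>0$, then $|t_j-\theta|\geq d_j$. So moving $t_j$ by at most $d_j/2$ keeps the point in its band and changes each function of $\mathcal A_j$ by a factor between $M^{-1}$ and $M$. Here $M\geq1$ is a constant, which we take to be the same for all $j$.

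Put $\rho_j=d_j/(2M^n)$. Pass from $t$ to $t'$ by changing the first coordinate, then the second, and so on. Since $d_j\in\mathcal A_i$ for $i<j$, the value of $d_j$ just before the $j$-th step is at least $M^{-n}d_j(\lambda,t)$. Thus the above estimate applies at every step, and a) holds with $L=M^n$. On a line parallel to the $t_j$-axis, $d_j$ is the distance to a set of bounded cardinality. This gives b).
\end{proof}

Volumes of subanalytic fibres are known to be polynomials in subanalytic functions and their logarithms, see \cite{CLR}, and \cite{CM} for the boundedness of such expressions. We need an approximate version, without cancellation, that stays within the semialgebraic class.

\begin{lemma}[Volumes]\label{lem:vol}
Let $Z\subset\RR^k\times(0,1)^m$ be definable, with fibres $Z_t$. There are finitely many definable functions $a_i\geq0$ and $b_{i,l}\geq2$ such that
$$\vol(Z_t)\simeq\sum_ia_i(t)\prod_l\log b_{i,l}(t),\qquad t\in\RR^k.$$
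\end{lemma}

\begin{proof}
Integrate the characteristic function of $Z$ one variable at a time. All partial integrals are finite. So it suffices to show that the integral of a term $a\prod_l\log b_l$ over $y\in(0,1)$, if finite for all $t$, is comparable to a sum of terms of the same kind.

Apply Lemma~\ref{lem:prep} to $a$ and the $b_l$, and fix a band. The variable $s=|y-\theta(t)|$ ranges over an interval $(A,A')$ with definable endpoints, and $a\sim_2a^0(t)s^r$, $b_l\sim_2b_l^0(t)s^{r_l}$. We may assume $a^0(t)>0$. The function $\lambda_l(s)=\log(2b_l^0s^{r_l})$ is comparable to $\log b_l$, is at least $\log2$, and is affine in $\log s$. In particular $\lambda_l(s)\preceq\lambda_l(s')(1+|\log(s/s')|)$. Put $\Pi=\prod_l\lambda_l$. If $r\leq-1$, then $A>0$ by integrability. We obtain
$$\int_A^{A'}s^r\Pi(s)\,ds\simeq\begin{cases}(A'-A)(A')^r\,\Pi(A'),&r>-1,\\ \min(A,A'-A)A^r\,\Pi(A),&r<-1,\\ (1-A/A')\log(2A'/A)\,\Pi(\sqrt{AA'}),&r=-1.\end{cases}$$
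Indeed, in the first two cases the integral is comparable to its part over the points within a factor $2$ of the indicated endpoint. In the third case we integrate in $\log s$. A positive affine function on an interval is at most twice its value at the midpoint, and at least half of that value on the middle half of the interval. Moreover $\log(A'/A)\simeq(1-A/A')\log(2A'/A)$. All three expressions have the required form.
\end{proof}

\subsection{Box-sufficiency theorem and an algebraic criterion}

We first show that Carleson's phenomenon does not occur in a subanalytic family of measures.

\begin{theorem}\label{thm:emb}
Let $X\subset\RR^k\times(0,1)^m$ and $F:X\to\DD^n$ be globally subanalytic. For $\lambda\in\RR^k$ let $\mu_\lambda$ be the image under $F(\lambda,\cdot)$ of the Lebesgue measure on the fibre $X_\lambda$. For each $0<p<\infty$ there is a constant $C$ such that
$$\int|f|^p\,d\mu_\lambda\leq C\,[\mu_\lambda]\,\|f\|_p^p,\qquad\lambda\in\RR^k,\ f\in H^p(\DD^n).$$
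\end{theorem}

\begin{proof}
We omit $\lambda$ from the notation; no constant will depend on it. Write $F_j=(1-v_j)e^{iu_j}$ with $0<v_j\leq1$ and $0\leq u_j<2\pi$, taking $u_j=0$ where $F_j=0$. The functions $u_j,v_j$ are globally subanalytic. For $x\in X$ consider the rectangle
$$R(x)=\prod_j[u_j(x)-v_j(x),u_j(x)+v_j(x)],$$
and for $t\in\RR^n$, $\rho\in[0,\infty)^n$ put
$$\Sigma(t,\rho)=\int_{\{x\in X:\ t\in R(x),\ v(x)\leq\rho\}}\frac{dx}{v_1(x)\cdots v_n(x)}.$$

Apply Lemma~\ref{lem:fib}, with parameter $(\lambda,t)$, to the characteristic function of $\{x\in X,\ t\in R(x)\}$ and to $v_1,\ldots,v_n$ (extended by $1$). Then apply Lemma~\ref{lem:rect} to the resulting family $\mathcal A$. We obtain $\rho(t)=(\rho_1(t),\ldots,\rho_n(t))$ and constants $N\geq1$, $C_0\geq1$ such that
\begin{equation}\label{eq:har}
\Sigma(t,\rho')\leq C_0^{n+1}\Sigma(t',C_0\rho')\quad\text{for all $\rho'$ and all $t'\in Q(t)$,}
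\end{equation}
where $Q(t)=\prod_j[t_j-\rho_j(t),t_j+\rho_j(t)]$.

Put $\epsilon=1/(nN)$. We claim that
\begin{equation}\label{eq:sweep}
\Sigma(t,\rho(t)/\epsilon)\preceq[\mu],\qquad t\in\RR^n.
\end{equation}
If some $\rho_j(t)$ vanishes, the left hand side is zero. Otherwise we average \eqref{eq:har} over $t'\in Q(t)$. With $M=C_0/\epsilon$ the Fubini theorem gives
\begin{align*}
\int_{Q(t)}\Sigma(t',M\rho(t))\,dt'&=\int_{\{v\leq M\rho(t)\}}\frac{\vol(Q(t)\cap R(x))}{v_1(x)\cdots v_n(x)}\,dx\\
&\leq2^n\vol\{x\in X:\ v(x)\leq M\rho(t),\ Q(t)\cap R(x)\neq\emptyset\}.
\end{align*}
On the last set $|F_j(x)-e^{it_j}|\leq(2M+1)\rho_j(t)$ for all $j$. Its volume is therefore at most a constant times $[\mu]\vol Q(t)$, and \eqref{eq:sweep} follows.

Now let $R'(x)=\{t\in R(x):\ \rho(t)\geq\epsilon v(x)\}$. By Lemma~\ref{lem:rect}~b), each of the $n$ conditions defining $R'(x)$ fails on at most a fraction $N\epsilon/2$ of $R(x)$. Hence
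$$\vol R'(x)\geq\tfrac12\vol R(x)\geq v_1(x)\cdots v_n(x).$$
Since $|f(F(x))|\leq f^\#(t)$ for $t\in R(x)$, we get
\begin{align*}
\int|f|^p\,d\mu&\leq\int_X\int_{R'(x)}\frac{f^\#(t)^p}{v_1(x)\cdots v_n(x)}\,dt\,dx\\
&=\int_{[-1,2\pi+1]^n}f^\#(t)^p\,\Sigma(t,\rho(t)/\epsilon)\,dt.
\end{align*}
The assertion follows from \eqref{eq:sweep} and the maximal theorem.
\end{proof}

By a \emph{rational symbol of degree at most $D$} we mean a map with components $\phi_j=P_j/Q_j$, where $P_j,Q_j$ are polynomials of degree at most $D$ and $|P_j|<|Q_j|$ on $\DD^n$. The coefficient vectors of such symbols form a semialgebraic set $\mathcal R_{n,D}$.

\begin{theorem}[Box-sufficiency]\label{thm:main}
Let $n\geq1$, $0<p<\infty$, and let $\phi:\DD^n\to\DD^n$ be a tame symbol. The following are equivalent:
\begin{enumerate}
\item $C_\phi$ is bounded on $H^p(\DD^n)$;
\item $\sup_{w\in\DD^n}\|C_\phi K_w\|_2<\infty$;
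\item $\sigma\{\zeta\in\TT^n:\ |\phi_j^*(\zeta)-\eta_j|\leq\delta_j,\ j=1,\ldots,n\}\preceq\delta_1\cdots\delta_n$ for all $\eta$ and $\delta$.
\end{enumerate}
The operator is compact on $H^p(\DD^n)$ if and only if $\mu_\phi(S(\eta,\delta))=o(\delta_1\cdots\delta_n)$ as $\min_j\delta_j\to0$, uniformly over all boxes. For rational symbols of degree at most $D$ one has $\|C_\phi\|^p\simeq[\phi]$, with constants depending only on $n$, $D$ and $p$.
\end{theorem}

\begin{proof}
The functions $K_w^{2/p}$ have norm one in $H^p$, and
$$\|C_\phi K_w^{2/p}\|_p^p=\|C_\phi K_w\|_2^2=\int|K_w|^2\,d\mu_\phi.$$
So {\it 1} implies {\it 2}, which implies {\it 3} by \eqref{eq:ker}, and $[\phi]\preceq\|C_\phi\|^p$. These functions tend to zero locally uniformly as $\max_j|w_j|\to1$. Hence the vanishing condition is necessary for compactness.

For the converse let $\mu^\epsilon$, $0<\epsilon\leq1$, be the restriction of $\mu_\phi$ to $\{\max_j|w_j|\geq1-\epsilon\}$. Apply Theorem~\ref{thm:emb} with $\lambda=(r,\epsilon)$, $0<r<1$, to the map $F(x)=r\phi^*(e^{2\pi ix})$ on the set of $x\in(0,1)^n$ where $\max_j|\phi_j^*|\geq1-\epsilon$. After a change on a null set these data are globally subanalytic. For rational symbols we include the coefficient vector in $\lambda$.

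If $|w_j|\leq1$ and $|rw_j-\eta_j|\leq\delta_j$, then $1-r\leq\delta_j$ and $|w_j-\eta_j|\leq2\delta_j$. Thus $[\mu_\lambda]\leq2^n[\mu^\epsilon]$. Since $f\circ(r\phi)\to f\circ\phi$ locally uniformly as $r\to1$,
\begin{equation}\label{eq:split}
\|f\circ\phi\|_p^p\leq\liminf_{r\to1}\int_{\TT^n}|f(r\phi^*)|^p\,d\sigma\leq\sup_{\max|w_j|<1-\epsilon}|f(w)|^p+C[\mu^\epsilon]\,\|f\|_p^p,
\end{equation}
with $C$ independent of $\epsilon$. For $\epsilon=1$ the first term is absent, and we obtain $\|C_\phi\|^p\leq C[\phi]$.

Finally, assume the vanishing condition. If $\delta_j>\epsilon$, the part of $S(\eta,\delta)$ where $|w_j|\geq1-\epsilon$ is covered by $O(\delta_j/\epsilon)$ boxes whose $j$-th radius is $2\epsilon$ and whose other radii are unchanged. It follows that $[\mu^\epsilon]\to0$ as $\epsilon\to0$. By \eqref{eq:split}, $C_\phi$ maps bounded sequences that tend to zero locally uniformly to sequences that tend to zero in norm. So it is compact.
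\end{proof}

For rational symbols the infinitely many inequalities in condition {\it 3} can be replaced by finitely many.

\begin{theorem}[Algebraic criterion]\label{thm:alg}
Fix $n$ and $D$, and let $\mathcal H$ be $H^2(\DD^n)$ or $A^2_\beta(\DD^n)$ with $\beta>-1$ rational. The set of $c\in\mathcal R_{n,D}$ for which the corresponding symbol induces a bounded operator on $\mathcal H$ is a finite Boolean combination of sets given by polynomial inequalities, with integer coefficients, in $\Re c$ and $\Im c$. An algorithm produces these inequalities from $n$, $D$ and $\beta$. The same holds for compactness on $H^2(\DD^n)$.
\end{theorem}

\begin{proof}
Put $V_{-1}=\sigma$, so that $\beta=-1$ stands for the Hardy space, and let
$$\Lambda(c,\eta,\delta)=(\delta_1\cdots\delta_n)^{-2-\beta}\,V_\beta\{|P_j-\eta_jQ_j|\leq\delta_j|Q_j|,\ j=1,\ldots,n\}.$$
By Theorem~\ref{thm:main} and \eqref{eq:box}, the operator is bounded exactly when $\Lambda(c,\cdot,\cdot)$ is bounded.

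Parametrize the four quarters of each circle by $i^a(1+ix)/(1-ix)$, where $0<x<1$ and $a=0,1,2,3$. If $\beta>-1$, take $(1-|z_j|^2)^{\beta+1}$ as the radial coordinates. These charts are semialgebraic, and in them $V_\beta$ is comparable to the Lebesgue measure. Lemma~\ref{lem:vol} gives semialgebraic functions $a_i\geq0$, $b_{i,l}\geq2$ of $(c,\eta,\delta)$ with $\Lambda\simeq\sum_ia_i\prod_l\log b_{i,l}$. Put $b_i=\max_lb_{i,l}$, or $b_i=2$ for an empty product. For some $M$ we have
$$\sum_ia_i\log b_i\preceq\Lambda\preceq\sum_ia_i(\log b_i)^M.$$

Fix $c$. We claim that $\Lambda(c,\cdot,\cdot)$ is bounded if and only if for every $i$
$$(\ast)\qquad\sup_{\eta,\delta}a_i<\infty\quad\text{and}\quad\lim_{T\to\infty}\ \sup_{\{(\eta,\delta):\ b_i\geq T\}}a_i=0,$$
where the supremum over the empty set is $0$. Necessity follows from the lower bound. Conversely, the last supremum is a semialgebraic function of $T$. So $(\ast)$ gives $a_i\preceq b_i^{-\kappa}$ for some $\kappa>0$, whence $\Lambda\preceq\sum_ia_i^{1/2}\preceq1$, with constants depending on $c$. The same bounds and Theorem~\ref{thm:main} show that compactness on $H^2$ is equivalent to $(\ast)$ together with $a_i\to0$ as $\min_j\delta_j\to0$. These are first order conditions on $c$. By the Tarski--Seidenberg theorem they define semialgebraic sets.

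It remains to see that the construction is effective. The only step that is not explicit is the use of Lemma~\ref{lem:prep}. Suppose that $\mathcal F$ is given by formulas over $\QQ$. Once the exponents and the shape of the formulas for $P,\xi_i,\theta,a_f$ are fixed, the conclusion of the lemma is a first order condition on the finitely many real constants in these formulas. The constants can therefore be taken algebraic, and then the data are definable over $\QQ$. We find them by listing all candidates and testing each with Tarski's decision procedure. Effective quantifier elimination (see \cite{BPR}), applied to $(\ast)$ and to the condition for compactness, then yields the inequalities.
\end{proof}

\subsection{Smooth symbols}

\begin{theorem}\label{thm:counter}
For every $n\geq7$ there is $\phi\in\mathcal O(\DD^n,\DD^n)\cap\mathcal C^\infty(\overline\DD^n)$ such that:
\begin{enumerate}
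\item $[\phi]<\infty$, and so $\sup_w\|C_\phi K_w\|_2<\infty$;
\item \eqref{eq:box} holds for all $\beta\in(-1,0]$ with a constant independent of $\beta$;
\item $C_\phi$ is not bounded on $H^2(\DD^n)$.
\end{enumerate}
\end{theorem}

The proof is given at the end of the paper. The obstruction to letting $\beta\to-1$ can already be seen on finitely supported approximations of Carleson's measure. For each of them the Bergman box constant becomes comparable to the Hardy one as $\beta\to-1$. Hence the constant in the Carleson embedding theorem for $A^2_\beta(\DD^2)$ cannot be independent of $\beta$. The task is to realize such measures by a smooth symbol.

We first describe cases in which smoothness is enough. For $\xi\in\TT^n$ put $I(\xi)=\{j:\ |\phi_j(\xi)|=1\}$, and write $\phi_I=(\phi_j)_{j\in I}$. Call $\xi$ \emph{regular} if $\rank d_\xi\phi_{I(\xi)}=|I(\xi)|$.

\begin{theorem}\label{thm:C1}
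Let $\phi\in\mathcal O(\DD^n,\DD^n)\cap\mathcal C^1(\overline\DD^n)$ and $0<p<\infty$. Then $C_\phi$ is bounded on $H^p(\DD^n)$ in each of the following cases:

a) all points of $\TT^n$ are regular;

b) $[\phi]<\infty$, and $|I(\xi)|\leq2$ whenever $\xi$ is not regular.

In particular, for $n\leq3$ the operator is bounded if and only if $[\phi]<\infty$.
\end{theorem}

\begin{proof}
Fix $\xi\in\TT^n$ and put $I=I(\xi)$. By compactness it suffices to find a neighbourhood $U\subset\TT^n$ of $\xi$ such that $\int_U|f\circ\phi|^p\,d\sigma\preceq\|f\|_p^p$ for polynomials $f$. For $j\notin I$ the component $\phi_j$ stays in a compact subset of $\DD$ near $\xi$. Subharmonicity in these variables gives $|f\circ\phi|^p\preceq\int|f(\phi_I,\zeta)|^p\,d\sigma(\zeta)$ there. So we need only prove
\begin{equation}\label{eq:loc}
\int_U|g\circ\phi_I|^p\,d\sigma\preceq\|g\|_p^p
\end{equation}
for polynomials $g$ in $|I|$ variables.

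For $j\in I$ write $\phi_j=(1-v_j)e^{iu_j}$ near $\xi$ in $\TT^n$. The function $v_j$ has a minimum at $\xi$, so $\rank d_\xi u_I=\rank d_\xi\phi_I$. The Julia--Carath\'eodory theorem, applied to $\lambda\mapsto\phi_j(\lambda\xi)$, gives $d_\xi u_j\neq0$. In particular $\xi$ is regular if $|I|\leq1$. If $\xi$ is regular, then $u_I$ is a submersion near $\xi$, and \eqref{eq:loc} follows from $|g\circ\phi_I|\leq g^\#\circ u_I$.

Suppose now that $[\phi]<\infty$ and $I=\{1,2\}$. By symmetry we may integrate only over $\{v_2\leq v_1\}$. Choose $\mathcal C^1$ coordinates $(t,x)$ near $\xi$ with $t=u_2$, and let $U$ be a small product neighbourhood in these coordinates. Let $\mu_t$ be the image under $\phi_1(t,\cdot)$ of the Lebesgue measure on $\{x:\ (t,x)\in U,\ v_2\leq v_1\}$. Let $\delta$ be small. If $x$ is in this set and $|\phi_1(t,x)-\eta|\leq\delta$, then $v_2(t,x)\leq\delta$. Thus for $|t'-t|\leq\delta$ we have
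$$|\phi_1(t',x)-\eta|\preceq\delta,\qquad|\phi_2(t',x)-e^{it}|\preceq\delta.$$
Hence $\delta\,\mu_t(S(\eta,\delta))\preceq[\phi]\,\delta^2$, and the $\mu_t$ are Carleson measures on $\overline\DD$, uniformly in $t$. Put $g_t(w)=\max_{0\leq r\leq1}|g(w,re^{it})|$. The function $g_t^{p/2}$ is continuous and subharmonic. Carleson's theorem in one variable and the radial maximal theorem give
$$\int_{U\cap\{v_2\leq v_1\}}|g\circ\phi_I|^p\,d\sigma\preceq\iint g_t^p\,d\mu_t\,dt\preceq\int_0^{2\pi}\!\!\int_\TT g_t^p\,d\sigma\,dt\preceq\|g\|_p^p.$$
This proves a) and b).

For the last assertion it remains to check that, if $n=3$ and $[\phi]<\infty$, every $\xi$ with $|I(\xi)|=3$ is regular (compare \cite{KSZ}). Otherwise the differential of $\phi|_{\TT^3}$ at $\xi$ annihilates some direction. For fixed $M$ and small $\delta$, the tube around $\xi$ of length $M\delta$ in this direction and of width $\delta$ is mapped into $S(\phi(\xi),(C\delta,C\delta,C\delta))$, where $C$ does not depend on $M$. Thus $[\phi]\succeq M$ for all $M$, a contradiction.
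\end{proof}

Part a) is the Hardy space case of the rank-sufficiency theorem of \cite{Kos}. Since $V_\beta\to\sigma$ weakly as $\beta\to-1$, a uniform estimate \eqref{eq:box} implies $[\phi]<\infty$ when $\phi\in\mathcal C(\overline\DD^n)$. So the volume estimates of \cite{Bay} and \cite{Bay2}, combined with Theorems~\ref{thm:main} and~\ref{thm:C1} respectively, give the boundedness on $H^2$ asserted in those papers.

\bigskip

Our examples rest on the logarithmic growth of volumes near a saddle point, which is also exploited in \cite{Bay2}. Put
$$b(\lambda)=\frac{2\lambda+1}{2+\lambda},\qquad G(z_0,z_1,z_2)=\big(z_0z_1z_2,\ z_0b(z_1)b(z_2)\big).$$

\begin{lemma}\label{lem:saddle}
Let $\tau\in\DD$. For every box in $\overline\DD^2$,
$$\sigma\{z\in\TT^3:\ \tau G(z)\in S(\eta,\delta)\}\preceq\delta_1\delta_2\log\frac e{1-|\tau|}.$$
If $1-|\tau|\leq\epsilon\leq1/2$, then
$$\sigma\{z\in\TT^3:\ \tau G(z)\in S((1,1),(3\epsilon,3\epsilon))\}\succeq\epsilon^2\log(1/\epsilon).$$
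The constants are absolute.
\end{lemma}

\begin{proof}
We have $b(e^{ix})=e^{i(x+g(x))}$, where $g$ is odd and periodic and $g'(x)=3/(5+4\cos x)-1$. The critical points $\pm2\pi/3$ of $g$ are nondegenerate. So $\Delta=g(x_1)+g(x_2)$ is a Morse function on $\TT^2$ with a saddle at level $0$. By the Morse lemma, the set where $e^{i\Delta}$ lies in an arc of length $\epsilon\leq1$ has measure $O(\epsilon\log(e/\epsilon))$, and $\sigma\{|\Delta|\leq\epsilon\}\succeq\epsilon\log(e/\epsilon)$.

On $\TT^3$ we have $\tau G=|\tau|(e^{i\alpha},e^{i(\alpha+\Delta)})$, where $\alpha$ is uniformly distributed for fixed $z_1,z_2$. If $\tau G\in S(\eta,\delta)$, then $\min\delta_j\geq1-|\tau|$ and $e^{i\Delta}$ lies in a fixed arc of length $O(\max\delta_j)$. For fixed $z_1,z_2$, the point $e^{i\alpha}$ then lies in an arc of length $O(\min\delta_j)$. This gives the upper bound. For the lower bound consider the set $\{|\alpha|\leq\epsilon,\ |\Delta|\leq\epsilon\}$.
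\end{proof}

The following consequence is a Hardy space counterpart, for derivatives of all orders at once, of the finite order Bergman space examples of \cite{BD}.

\begin{corollary}\label{cor:jets}
The contact set $\phi^{-1}(\partial\DD^n)$ of a symbol $\phi\in\mathcal C^\infty(\overline\DD^n)$ and the Taylor series of $\phi$ at its points determine whether $C_\phi$ is bounded on $H^2(\DD^n)$ if and only if $n\leq3$.
\end{corollary}

\begin{proof}
For $n\leq3$ this follows from \cite{Kos,Bay2} and the remarks after Theorem~\ref{thm:C1}. Let $n\geq4$. The function $\Gamma(y)=\exp(-(1-y)^{-1/2})$ is holomorphic in $\DD$, smooth on $\overline\DD$, and flat at $1$. Write $(1-y)^{-1/2}=u+iv$. Choose a smooth $2\pi$-periodic function $\psi\geq0$ that vanishes near $\pi$ and satisfies $\psi(x)-\cos x\geq1/2$. On $\TT$ put
$$h_2=e^{-u}\psi(v)+\exp(-|1-y|^{-2}),\qquad h_1=h_2-\Re\Gamma\geq e^{-u}/2.$$
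Both functions are smooth, and vanish only at $1$. Let $\Theta_1$ be the outer function with modulus $e^{-h_1}$, and let $\Theta_2=\Theta_1e^{-\Gamma}$, so that $|\Theta_2|=e^{-h_2}$ on $\TT$. The symbols $\phi^l=(\Theta_l(y)G(z),0,\ldots,0)$, $l=1,2$, are smooth on $\overline\DD^n$. They have the same contact set, which lies in $\{y=1\}$, and the same Taylor series there.

The function $\log(1/h_1)$ is integrable. So $[\phi^1]<\infty$ by Lemma~\ref{lem:saddle}, and $C_{\phi^1}$ is bounded by Theorem~\ref{thm:C1}~b). On the other hand, as $x\to0^+$ we have $v(e^{ix})\simeq x^{-1/2}$ and $-\frac d{dx}v(e^{ix})\simeq x^{-3/2}$. So for large $L$ the set $\{0<x<L^{-1/2}:\ \psi(v(e^{ix}))=0\}$ has measure $\succeq L^{-1/2}$. On this set $1-|\Theta_2|\leq e^{-L}$. Lemma~\ref{lem:saddle} gives $[\phi^2]\succeq L\cdot L^{-1/2}$ for all large $L$, and $C_{\phi^2}$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
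The symbol will depend on seven variables $z=(z_0,z_1,z_2)$, $y=(y_1,\ldots,y_4)$, and will have the form
\begin{equation}\label{eq:phi}
\phi=\big(\Theta(y)G(z),\ \Psi(y),\ 0,\ldots,0\big),\qquad\Psi(y)=\Big(\frac{y_1+y_2}2,\frac{y_3+y_4}2\Big).
\end{equation}
By Lemma~\ref{lem:saddle}, the first two components give a point $y\in\TT^4$ the weight $\log(e/(1-|\Theta(y)|))$. We shall use this weight to reproduce Carleson's measures through $\Psi$.

\medskip

\emph{Carleson's measures.} For a measure $\nu$ on $\DD^2$ put $E(\nu)=\sup\{\int|f|^2\,d\nu:\ \|f\|_2\leq1\}$. By \cite{Car} there is a measure with $B(\nu)<\infty$ and $E(\nu)=\infty$. (To pass from Poisson integrals to holomorphic functions, split the Fourier series into four quadrants and reflect the measure in one or both variables, if necessary.)

The functions $|K_w|^2$ are bounded and equicontinuous on compact subsets of $\DD^2$. Thus, for measures supported in a fixed compact set, $B$ is continuous and $E$ is lower semicontinuous under weak convergence. Multiplying by a constant, truncating and discretizing, we obtain for each $k\geq1$ a measure $\nu_k$ with
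$$B(\nu_k)<2^{-k},\qquad E(\nu_k)>k,$$
consisting of finitely many masses $m_q>0$ at points $\zeta^q\in\DD^2$. Put $c(\lambda)=(1-\lambda)/(1+\lambda)$. After a small perturbation of the points we may assume that all the numbers
$$\alpha_q=2\sqrt{\Re c(\zeta^q_1)},\qquad\alpha'_q=2\sqrt{\Re c(\zeta^q_2)}$$
are linearly independent over $\QQ$.

\medskip

\emph{One stage of the construction.} Fix $k$, and let $d>0$ be small. Here the constants in $O(\cdot)$ may depend on $k$. Let $M_d$ be the automorphism of $\DD^2$ that acts in each coordinate by $c(M_d\lambda)=d^2c(\lambda)$. Then $J_d=|\det M_d'|=d^4(J+o(1))$ locally uniformly, where $J$ is positive and continuous. The operator $f\mapsto(f\circ M_d)(\det M_d')^{1/2}$ is unitary on $H^2(\DD^2)$ and permutes the $K_w$ up to unimodular factors. So for any $\nu$, the image of $J_d\nu$ under $M_d$ has the same constants $B$ and $E$ as $\nu$.

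In one variable $\arg M_d\lambda=O(d^2)$ and $\arccos|M_d\lambda|=2d\sqrt{\Re c(\lambda)}+O(d^3)$. Since $(e^{i(x+x')}+e^{i(x-x')})/2=e^{ix}\cos x'$, there are points $\theta^q\in\RR^4$ with
\begin{equation}\label{eq:theta}
\Psi(e^{i\theta^q})=M_d\zeta^q,\qquad\theta^q=d\,(\alpha_q,-\alpha_q,\alpha'_q,-\alpha'_q)+O(d^2).
\end{equation}
Put $L=d^{-8}$ and $r_q=d^3(m_qJ(\zeta^q))^{1/4}$. Let $Q^\kappa$ be the union over $q$ of the cubes $\{\max_j|\theta_j-\theta^q_j|\leq\kappa r_q\}$, viewed as a subset of $\TT^4$. Let $\omega^\kappa$ be the image of $L\sigma|_{Q^\kappa}$ under $\Psi$.

To single out these cubes by functions of one variable we use five linear forms,
$$\ell_j(\theta)=\theta_j\quad(j\leq4),\qquad\ell_5(\theta)=\theta_1+2\theta_2+\theta_3+2\theta_4.$$
Let $I_{j,q}$ be the closed interval with centre $\ell_j(\theta^q)$ and half-length $2r_q$. Fix a smooth $\chi:\RR\to[0,1]$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put
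$$\chi_j(x)=\sum_q\chi\Big(\frac{x-\ell_j(\theta^q)}{r_q}\Big),\qquad h(x)=\exp\big(-|\sin(x/2)|^{-1/4}\big).$$

\begin{claim}\label{claim:stage}
If $d$ is small enough, then:

a) $B(\omega^2)\leq2^{-k}$ and $E(\omega^{1/6})\geq(6\pi)^{-4}k$;

b) for each $j$ the intervals $I_{j,q}$ are disjoint and lie in $\{d^2<|x|\leq d^{1/2}\}$;

c) if $\theta\in\RR^4$, every $\ell_j(\theta)$ lies in $\bigcup_qI_{j,q}$ or in $[-d^2,d^2]$, and the first possibility occurs for some $j$, then $\theta\in Q^2$;

d) $\|h\chi_j\|_{\mathcal C^k}\leq2^{-k}$ for each $j$.
\end{claim}

\begin{proof}[Proof of the claim]
The $q$-th cube has $L\sigma$-measure $(\kappa/\pi)^4d^4m_qJ(\zeta^q)$. The map $\Psi$ sends it to within $O(d^3)$ of $M_d\zeta^q$, and so $M_d^{-1}\circ\Psi$ sends it to within $O(d)$ of $\zeta^q$. Hence $\omega^\kappa$ is the image under $M_d$ of $J_d\nu^\kappa$, where the measures $\nu^\kappa$ are supported in a fixed compact set and converge weakly to $(\kappa/\pi)^4\nu_k$ as $d\to0$. This proves a).

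By \eqref{eq:theta}, the centres of $I_{1,q},\ldots,I_{5,q}$ are, up to $O(d^2)$,
$$d\alpha_q,\quad-d\alpha_q,\quad d\alpha'_q,\quad-d\alpha'_q,\quad-d(\alpha_q+\alpha'_q).$$
For fixed $j$ the coefficients of $d$ are distinct and nonzero, which gives b).

In c) put $e_j=1$ if $\ell_j(\theta)\in I_{j,q_j}$ for some $q_j$, and $e_j=0$ otherwise. The relation $\ell_5=\ell_1+2\ell_2+\ell_3+2\ell_4$ yields
$$(e_1\alpha_{q_1}-2e_2\alpha_{q_2}+e_5\alpha_{q_5})+(e_3\alpha'_{q_3}-2e_4\alpha'_{q_4}+e_5\alpha'_{q_5})=O(d).$$
The left hand side takes finitely many values, so it vanishes when $d$ is small. By linear independence $e_1+e_5=2e_2$ and $e_3+e_5=2e_4$. Thus all $e_j$ are equal, and hence equal to $1$. Linear independence now gives $q_1=q_2=q_5$ and $q_3=q_4=q_5$. So $\theta\in Q^2$.

Finally, on the intervals $I_{j,q}$ each derivative of $h$ tends to zero faster than any power of $d$, while $\|\chi_j\|_{\mathcal C^k}=O(d^{-3k})$. This proves d).
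\end{proof}

\emph{The symbol.} Put $d_0=1/4$. Choose $d_1,d_2,\ldots$ successively so that Claim~\ref{claim:stage} holds at stage $k$ with $d=d_k$, and $d_k^{1/2}\leq d_{k-1}^2$. We attach the index $k$ to the objects of stage $k$. By b), all the intervals lie in $[-1/16,1/16]$, and those of the stages after $k$ lie in $[-d_k^2,d_k^2]$. For $j=1,\ldots,5$ define on $[-\pi,\pi]$
$$h_j=h\cdot\Big(1-\sum_k(1-e^{-L_k})\chi_{k,j}\Big),$$
and extend periodically. By b) and d), $h_j$ is smooth and $0\leq h_j\leq1$. The outer function $\Theta_j$ with $|\Theta_j(e^{ix})|=e^{-h_j(x)}$ is therefore smooth on $\overline\DD$ and bounded by $1$. Put
$$\Theta(y)=y_1y_2y_3y_4\,\Theta_1(y_1)\Theta_2(y_2)\Theta_3(y_3)\Theta_4(y_4)\,\Theta_5(y_1y_2^2y_3y_4^2).$$
Then \eqref{eq:phi} defines a symbol in $\mathcal C^\infty(\overline\DD^n)$. At $y=e^{i\theta}$ we have $|\Theta|=e^{-H}$, where $H=\sum_jh_j(\ell_j(\theta))\leq5$. Hence $1-|\Theta|\simeq H$.

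\medskip

\emph{Proof of 1.} Let $W=\log(e/(1-|\Theta|))$ and $W_0=\sum_j|\sin(\ell_j/2)|^{-1/4}$ on $\TT^4$. We claim that
\begin{equation}\label{eq:W}
W\preceq W_0+\sum_kL_k\mathbf 1_{Q^2_k}.
\end{equation}
Note that $W\preceq1+\log(1/h_j(\ell_j))$ for every $j$. Take $\theta\in[-\pi,\pi]^4$. If for some $j$ the number $\ell_j(\theta)$ avoids all the intervals $I_{k,j,q}$ modulo $2\pi$, then $h_j=h$ at this number and $W\preceq W_0$. Otherwise $|\theta_j|\leq1/16$ for all $j$, so each $\ell_j(\theta)$ lies in such an interval without reduction modulo $2\pi$. Let $k$ be the earliest stage that occurs. By c), $\theta\in Q_k^2$. For an index $j$ at which stage $k$ occurs we have $h_j\geq e^{-L_k}h$ at $\ell_j(\theta)$. This proves \eqref{eq:W}.

Let $S'$ be a box in $\overline\DD^2$ with radii $\delta_3,\delta_4$. If $|(y_1+y_2)/2-\eta_3|\leq\delta_3$ on $\TT^2$, then $|y_1-\eta_3|\preceq\delta_3^{1/2}$, and for fixed $y_1$ the point $y_2$ lies in an arc of length $O(\delta_3)$. Hence $\sigma(\Psi^{-1}(S'))\preceq(\delta_3\delta_4)^{3/2}$. Since $W_0\in L^3(\sigma)$, the H\"older inequality gives $\int_{\Psi^{-1}(S')}W_0\,d\sigma\preceq\delta_3\delta_4$. By Lemma~\ref{lem:saddle}, \eqref{eq:W} and a),
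\begin{align*}
\mu_\phi(S(\eta,\delta))&\preceq\delta_1\delta_2\int_{\Psi^{-1}(S')}W\,d\sigma\\
&\preceq\delta_1\delta_2\delta_3\delta_4\Big(1+\sum_kB(\omega_k^2)\Big)\preceq\delta_1\delta_2\delta_3\delta_4.
\end{align*}
A box that meets the range of $\phi$ has $\delta_j\geq1$ for $j>4$. So $[\phi]<\infty$.

\medskip

\emph{Proof of 2.} The components of $\phi$ are Lipschitz. By \eqref{eq:phi} and the factor $y_1y_2y_3y_4$ in $\Theta$, we have $1-|x_l|\preceq1-|\phi_j(x)|$ whenever $\phi_j$ depends on the variable $x_l$. Suppose that $\phi(x)\in S(\eta,\delta)$, and write $x_l=|x_l|\zeta_l$ with $\zeta\in\TT^n$. Then $|\phi_j(\zeta)-\eta_j|\leq C\delta_j$ for all $j$. Moreover, the four distinct variables $z_1,z_2,y_1,y_3$ are within $C\delta_1,\ldots,C\delta_4$, respectively, of the unit circle.

In one variable $V_\beta\{1-|\lambda|\leq\epsilon\}\simeq\epsilon^{\beta+1}$ for $\epsilon\leq1$, uniformly in $\beta\in(-1,0]$. Integrating in polar coordinates and using {\it 1} we get, with constants independent of $\beta$,
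$$V_\beta(\phi^{-1}(S(\eta,\delta)))\preceq(\delta_1\delta_2\delta_3\delta_4)^{\beta+2}\preceq V_\beta(S(\eta,\delta)).$$
In the last step we used again that $\delta_j\geq1$ for $j>4$ if the preimage is nonempty.

\medskip

\emph{Proof of 3.} On the $q$-th cube of $Q_k^{1/6}$ we have $|\ell_j(\theta)-\ell_j(\theta^q)|\leq r_q$ for all five forms. So $1-|\Theta|\leq H\leq\epsilon_k:=5e^{-L_k}$ on $Q_k^{1/6}$. Let $a_k=(1-3\epsilon_k/2,1-3\epsilon_k/2)\in\DD^2$. For a polynomial $f$ in two variables put $F(w)=K_{a_k}(w_1,w_2)f(w_3,w_4)$, so that $\|F\|_2=\|f\|_2$. By \eqref{eq:ker} and the lower bound in Lemma~\ref{lem:saddle},
$$\|F\circ\phi\|_2^2\succeq\log(1/\epsilon_k)\int_{Q_k^{1/6}}|f\circ\Psi|^2\,d\sigma\succeq\int|f|^2\,d\omega_k^{1/6},$$
with absolute constants. Taking the supremum over $f$ and using a), we obtain $\|C_\phi\|^2\succeq k$ for every $k$. Thus $C_\phi$ is unbounded on $H^2(\DD^n)$.
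\end{proof}

\end{document}
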